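\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\P{\mathbb P}\def\E{\mathbb E}\def\1{\mathbf 1}
\def\Pc{\mathcal P}\def\Rc{\mathcal R}\def\Uc{\mathcal U}
\def\Wc{\mathcal W}\def\Nc{\mathcal N}
\def\gf{\mathfrak g}\def\af{\mathfrak a}\def\slf{\mathfrak{sl}}
\def\eps{\varepsilon}\def\bmu{{\boldsymbol\mu}}\def\ii{\mathrm i}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\Cas{\mathbf C}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The error in Pitman's theorem at finite curvature]
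{Quantum groups, finite curvature and the exact error in Pitman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapon and Chhaibi organized the quantum and geometric proofs of Pitman's
theorem for $SL_2$ into one diagram, with a curvature $r$ and a Planck
constant $\hbar$. The radial part of their quantum walk becomes a Pitman
transform when $r\to\infty$ at fixed $\hbar$.

We determine the error in this limit, for every simple Lie algebra and every
module of increments. In $L^p$ it is $O(p(1/r+\hbar))$, uniformly in time.
In operator norm one loses a logarithm, which cannot be avoided. Multiplied
by $r$, the error converges in law to a finite sum of independent local
contributions. When $r\hbar\to0$ these have a universal law, that of
$\log|\zeta|$, where the planar variable $\zeta$ has characteristic function
$I_0(|u|)^{-2}$.
\end{abstract}

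\maketitle
\tableofcontents

\section*{Notation}
We use $f\ll g$ and $f=O(g)$ interchangeably, and $f\asymp g$ means
$f\ll g\ll f$. Unless otherwise stated, implicit constants and the constants
$c,C>0$ depend only on the Lie algebra $\gf$ and the module $V$ fixed in
Section \ref{sec:main}. Adjoints are denoted by $\dagger$ and normalized
traces by $\tr$. The coefficient of $x^k$ in $f$ is $[x^k]f$. The functions
$I_0$ and $K_0$ are the modified Bessel functions.

\section{Statement of the problem}

Pitman \cite{P75} proved that $X_t-2\inf_{s\le t}X_s$ is a three-dimensional
Bessel process when $X$ is a Brownian motion. We recall how this transform
arises as a degenerate limit, and then ask how fast the degeneration is.

\subsection{The diagram of Chapon and Chhaibi}
Biane \cite{B06,B09} obtained the discrete form of Pitman's theorem from a
quantum random walk on $\Uc_q(\slf_2)$ at $q=0$. Bougerol and Jeulin
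\cite{BJ02} obtained the continuous form from a Brownian motion on hyperbolic
space. Chapon and Chhaibi connected the two with a quantum walk depending on
a curvature $r$ and a Planck constant $\hbar$. Write $X^\hbar$ for its weight
process, which is a rescaled simple random walk, and $\Lambda^{r,\hbar}$ for
its radial part. The part of their main theorem which concerns us reads as
follows.

\begin{thm}[Chapon--Chhaibi \cite{CC}]\label{thm:CC}
In the sense of moments, $\Lambda^{r,\hbar}$ converges to the Pitman
transform of $X^\hbar$ as $r\to\infty$ at fixed $\hbar$. As $\hbar\to0$ at
fixed $r$, it converges to the radial part of the Bougerol--Jeulin process.
The latter converges to the Pitman transform of a Brownian motion as
$r\to\infty$.
\end{thm}

These limits are taken one at a time and come without rates. The
Drinfeld--Jimbo parameter is $e^{-r\hbar}$ and there are $t/\hbar^2$ tensor
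factors. Hence the theory of crystals says nothing about the regime where $r$
is large and $r\hbar$ is bounded.

\subsection{Other Lie types}
Biane, Bougerol and O'Connell \cite{BBO} defined a Pitman transform
$\Pc_{w_0}$ for every root system and identified it with the transform found
in \cite{BJ02}. They showed that it maps Brownian motion to Brownian motion
in the open Weyl chamber. In type $A$ it computes a Robinson--Schensted
shape, whose appearance at $q=0$ goes back to Date, Jimbo and Miwa \cite{DJM}.
On the classical side, Alekseev, Hoffman, Lane and Li \cite{AHLL} studied the
concentration of dressing orbits in the tropical limit. We know of no
estimate in these settings which is uniform in the number of factors.

\begin{question}\label{q}
How far is the radial part of the quantum walk from the Pitman transform of
its weight process, at given $r$, $\hbar$ and $t$? What is the law of the
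discrepancy?
\end{question}

\section{Statement of the main result}\label{sec:main}

\subsection{Definitions}

\subsubsection{The quantum walk}
Let $\gf$ be a complex simple Lie algebra and $\af$ the Euclidean span of its
roots, short roots having square length $2$. For simple roots $\alpha_i$, set
$d_i=|\alpha_i|^2/2$ and $\alpha_i^\vee=\alpha_i/d_i$. The letter $\omega$
always denotes a fundamental weight, $\rho$ is the sum of the fundamental
weights, and $w_0$ is the longest element of the Weyl group.

Put $\eps=r\hbar$ and let $\Uc_\eps(\gf)$ be the Drinfeld--Jimbo quantum
group with parameter $e^{\eps}$. Modules are finite dimensional unitary weight
modules, and $V(\lambda)$ is irreducible of highest weight $\lambda$. With
$K_i=e^{\eps(\alpha_i,\wt)/2}$, our conventions are
\[
F_i=E_i^\dagger,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{2\sinh(d_i\eps)},\qquad
\Delta E_i=E_i\otimes K_i+K_i^{-1}\otimes E_i .
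\]
Divided powers are written $E_i^{(k)}$. Fix a $\gf$-module $V$, possibly
reducible, with a non-zero weight, and deform it for every $\eps$. Let $\tau$
be the normalized trace on $\End(V^{\otimes n})$ and $\|\cdot\|_p$ the
associated norms. For $\af$-valued operators, set
$\|D\|_p=\max_\omega\|(\omega,D)\|_p$.

Let $S_m$ be the total weight of the first $m$ legs, and let $\Lambda_n$ act
as $\lambda$ on the isotypic component of $V(\lambda)$. The $S_m$ commute and
form a random walk with bounded steps, which we interpolate linearly. By Weyl
invariance, the steps are centered and their covariance is scalar. Let
\[
\Pc_i\pi(t)=\pi(t)-\inf_{s\le t}(\alpha_i^\vee,\pi(s))\,\alpha_i ,
\]
let $\Pc_w$ be the product of the $\Pc_i$ along a reduced word for $w$, and
put $P_n=\Pc_{w_0}S(n)$. With $n=\lfloor t/\hbar^2\rfloor$, we compare
\[
\Lambda^{r,\hbar}_t=\hbar\Lambda_n\qquad\text{and}\qquad P_t^\hbar=\hbar P_n .
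\]
For $\gf=\slf_2$ and $V=\C^2$, pairing with the root gives the objects of
Theorem \ref{thm:CC}.

The operators $\Lambda_n$ and $P_n$ do not commute. Measuring first the path
$S$ and then an observable $O$ nevertheless defines a probability $\P$, by
\[
\E[f(S)g(O)]=\tau(f(S)g(O)).
\]

\subsubsection{Trails}
Let $\Wc(\omega)$ be the finite set of words $(i_1,\dots,i_k)$ such that, in
the irreducible $\gf$-module of highest weight $\omega$, the product
$e_{i_k}\cdots e_{i_1}$ of Chevalley generators maps a lowest weight vector
to a non-zero highest weight vector. Borrowing the name from \cite{BZ}, a
\emph{trail} on $[0,t]$ is such a word together with times
$0\le s_1\le\dots\le s_k\le t$. It has a \emph{jump} of \emph{color} $i_j$ at
time $s_j$, and its \emph{weight} at time $s$ is
$w_0\omega+\sum_{s_j\le s}\alpha_{i_j}$. By \cite[Section 3]{BBO}, for every
continuous path $\pi$ with $\pi(0)=0$,
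\begin{equation}\label{eq:trail}
(\omega,\Pc_{w_0}\pi(t))=\max_{\text{trails}}
\Big\{(\omega,\pi(t))-\sum_j(\alpha_{i_j},\pi(s_j))\Big\}.
\end{equation}
The same formula holds for $\Pc_w$, with another finite set of words. The
quantity in braces is the \emph{score} of the trail. A trail is
\emph{$y$-optimal} if its score is within $y$ of the maximum. For $\pi=S$ on
$[0,n]$, the maximum is attained at integer times, by piecewise linearity.

Let $X$ be the Brownian motion on $[0,1]$ which is the limit of
$S^{(n)}=S_{n\,\cdot}/\sqrt n$. Lemma \ref{lem:generic} will show that $X$ is
almost surely \emph{generic}, in the following sense. There are a finite set
$\Sigma\subset(0,1)$, colors $i_s$ and integers $c_s(\omega)\ge0$ such that
every optimal trail for $\omega$ has exactly $c_s(\omega)$ jumps at each
$s\in\Sigma$, all of color $i_s$, and no other jump.

Finally, let $R$ be a two-sided three-dimensional Bessel process with
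$R_0=0$, let $B,B'$ be independent standard Brownian motions, and set
\[
\zeta=\int_\R e^{-R_s}\,d(B_s+\ii B'_s).
\]

\subsection{Main result}

\begin{thm}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For all $r,\hbar,t>0$ and $1\le p<\infty$,
\[
\big\|\Lambda_t^{r,\hbar}-P_t^\hbar\big\|_p\ll p\Big(\frac1r+\hbar\Big),
\]
and the same bound holds in $L^p(\P)$. For $\gf=\slf_2$ and $V=\C^2$, the
term $\hbar$ can be dropped.
\item[(ii)] For all $r,\hbar,t>0$, in operator norm,
\[
\big\|\Lambda_t^{r,\hbar}-P_t^\hbar\big\|_\infty
\ll\frac1r\log\Big(2+\frac t{\hbar^2}\Big)+\hbar .
\]
\item[(iii)] Suppose that $r^2t\to\infty$ and $r\hbar\to\eps_0\in[0,\infty)$.
Under $\P$, jointly in $\omega$ and jointly with $S^{(n)}\to X$,
\[
r\big(\omega,\Lambda_t^{r,\hbar}-P_t^\hbar\big)\longrightarrow
\sum_{s\in\Sigma}c_s(\omega)\,\xi_s
\]
in law and in moments. Given $X$, the $\xi_s$ are independent, and the law of
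$\xi_s$ depends only on $V$, $\eps_0$ and the color $i_s$. If $\eps_0>0$, it
is the law on $d_{i_s}\eps_0\Z$ characterized by \eqref{eq:moments}. If
$\eps_0=0$, it is the law of $\log|\zeta|$, and
\[
\E\,e^{\ii\Re(\bar u\zeta)}=I_0(|u|)^{-2},\qquad u\in\C .
\]
\end{enumerate}
\end{thm}

In the setting of Theorem \ref{thm:CC}, the crystal limit thus holds at rate
$1/r$, uniformly in $\hbar$ and $t$. In the normalization of \cite{CC}, $r$
times the error tends to $2\log|\zeta|$ when $r^2t\to\infty$ and
$r\hbar\to0$. In every type, (i) lets $r\to\infty$ and $\hbar\to0$ at
arbitrary relative speeds. We do not revisit the limits of \cite{CC} at finite
or vanishing curvature.

\begin{rmk}
If $\omega$ is minuscule, then $e_i^2=0$ on its module, so that
$c_s(\omega)\le1$. For instance, take the $k$-th fundamental weight of
$\slf_d$ and $\eps_0=0$. The limit is then a sum of $k(d-k)$ independent
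copies of $\log|\zeta|$, whatever $V$ is.
\end{rmk}

\begin{rmk}[Sharpness]
For self-adjoint $\sA,\sB$ we have
$|1-\tau(e^{\ii\sA}e^{-\ii\sB})|\le\|\sA-\sB\|_1$. Hence (iii) shows that the
order $1/r$ in (i) is exact, already for $p=1$. The term $\hbar$ is needed in
general: take $n=1$ and the zero weight of the adjoint module of $\slf_2$.
The logarithm in (ii) is needed by Remark \ref{rmk:log}.
\end{rmk}

\subsection{Structure of the paper}
Section \ref{sec:algebra} expands a Casimir operator as a sum over trails.
Section \ref{sec:walk} counts nearly optimal trails. This bounds
$\Lambda_n-P_n$ from above, and also from below in rank one. Lower bounds in
higher rank have to exclude cancellations between non-commuting terms.
Section \ref{sec:static} provides two tools for this: a bound which loses a
polynomial factor, and a reduction to rank one when a single trail dominates.
Section \ref{sec:proof} combines them.

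The natural units of time and space, and the duration in those units, are
\[
\ell_0=\lceil\eps^{-2}\rceil,\qquad y_0=\sqrt{\ell_0}\asymp1+1/\eps,\qquad
N=2+n/\ell_0 .
\]
Since $\eps y_0\ge\max(1,\eps)$, a probability which is
$\ll e^{O(\eps)-c\eps y_0x}$ is also $\ll e^{-cx}$.

\section{The Casimir operator as a sum over trails}\label{sec:algebra}

\subsection{Standard facts}
Fix $\omega$ and let $W=V(\omega)$. Let $v_+$ be a unit highest weight
vector, and $v_-$ the unit lowest weight vector obtained from it by divided
powers of the $F_i$. A monomial of weight zero in the $E_i,F_i$ multiplies
$v_+$ by an element of $\N[e^{\eps},e^{-\eps}]$. This positivity follows from
the theorem of Kang and Kashiwara \cite{KK}, which realizes $W$ as a
Grothendieck group of graded projective modules and $E_i,F_i$ as exact
functors. By the commutation relations, the multiplier is even in $\eps$.
Consequently
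\begin{equation}\label{eq:a}
a(\eps)=\big\langle E_{i_l}^{(c_l)}\cdots E_{i_1}^{(c_1)}v_-,v_+\big\rangle
\end{equation}
is rational in $e^\eps$ and even in $\eps$. It satisfies
$a(\eps)\gg e^{-O(\eps)}$ if the corresponding word is in $\Wc(\omega)$, and
it vanishes identically otherwise.

For a module $H$, let $\Rc_H\in\End(W\otimes H)$ be the action of the
universal $R$-matrix, and $\Rc_H^{\mu'\mu}$ its block from $W_\mu\otimes H$ to
$W_{\mu'}\otimes H$. We use the following properties, for which we refer to
\cite{D90,KS,Majid}.
\begin{itemize}
\item[(R1)] $\Rc_H$ preserves the total weight, commutes with the
intertwiners of $H$, and $\Rc_{H_1\otimes H_2}=\Rc_{H_2}\Rc_{H_1}$. Each block
is a sum of tensors whose $W$-leg is a monomial in the $E_i$.
\item[(R2)] If $\mu'=\mu+k\alpha_i$ with $k\ge0$, then on
$W_\mu\otimes H_\nu$,
\[
\Rc_H^{\mu'\mu}=e^{\eps(\mu+k\alpha_i/2,\ \nu-k\alpha_i/2)-kd_i\eps/2}
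(2\sinh d_i\eps)^k\,E_i^{(k)}\otimes F_i^k .
\]
\item[(R3)] On $V(\nu)\subset W\otimes V(\lambda)$, the operator
$\Rc^\dagger\Rc$ is the scalar $e^{\eps(\chi_\nu-\chi_\omega-\chi_\lambda)}$,
where $\chi_\lambda=(\lambda,\lambda+2\rho)$. In particular
$\|\log\Rc^\dagger\Rc\|_\infty\ll\eps(1+|\lambda|)$.
\item[(R4)] The partial trace
$\Tr_W\big((e^{-2\eps(\rho,\wt)}\otimes1)\Rc^\dagger\Rc\big)$ acts on
$V(\lambda)$ as the scalar $\sum_\mu\dim W_\mu\,e^{2\eps(\mu,\lambda+\rho)}$.
\end{itemize}
Put $T=\Rc_{V^{\otimes n}}$, and let $\Cas$ be $e^{-2\eps(\omega,\rho)}$ times
the operator in (R4) for $H=V^{\otimes n}$. Then
\begin{equation}\label{eq:cas}
1\le\Cas\,e^{-2\eps(\omega,\Lambda_n)}
\le1+\dim W\;e^{-2\eps\min_i(\alpha_i,\Lambda_n)} .
\end{equation}

\subsection{The expansion}
Cut $[0,n]$ into consecutive blocks with integer endpoints, carrying modules
$H_1,\dots,H_m$. By (R1),
\[
T=\sum_{\bmu=(\mu_0,\dots,\mu_m)}T_\bmu,\qquad
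T_\bmu=\Rc_{H_m}^{\mu_m\mu_{m-1}}\cdots\Rc_{H_1}^{\mu_1\mu_0}.
\]
Monomials in the $E_i$ generate $W$ from $v_-$, and they raise any weight
vector to $v_+$. So if $T_\bmu\ne0$, then $\mu_0,\dots,\mu_m$ occur in this
order, with repetitions, among the weights of some word of $\Wc(\omega)$. We
only consider such $\bmu$. There are $\ll m^{O(1)}$ of them.

Suppose now that all blocks are single steps. For $\eps\le1$, (R3) gives
$\Rc_V^\dagger=\Rc_V^{-1}+O(\eps)$. These two matrices are triangular in
opposite directions, so the off-diagonal blocks of $\Rc_V$ are $O(\eps)$. For
$\eps\ge1$ they are at most $e^{O(\eps)}$. Let $H_S$ be the joint eigenspace
attached to a path $S$. The operator $T_\bmu$ sends $W_{\mu_0}\otimes H_S$ to
$W_{\mu_n}\otimes H_{S'}$, where $S'_m=S_m-\mu_m+\mu_0$. If $\bmu$ has non-zero
increments $\beta_1,\dots,\beta_k$, at the steps $s_1+1<\dots<s_k+1$, then by
summation by parts
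\begin{equation}\label{eq:term}
\|T_\bmu|_{H_S}\|_\infty\ll\eps^ke^{O(\eps)}
\exp\Big(\eps(\mu_n,S_n)-\eps\sum_j(\beta_j,S_{s_j})\Big).
\end{equation}
For \emph{all} $s_1\le\dots\le s_k$, the quantity
$(\mu_n,S_n)-\sum_j(\beta_j,S_{s_j})$ is the score of a trail: place the
letters before $\mu_0$ at time $0$, and those after $\mu_n$ at time $n$. It is
therefore at most $(\omega,P_n)$.

\subsection{Two identities in rank one}
Fix a color $i$ and put $\kappa=d_i\eps$. The operators $E=E_i$, $F=F_i$,
$K=K_i$ generate a copy of $\Uc_\kappa(\slf_2)$, for which $V$ is again a
non-trivial module. Set
\[
Z_m=(\alpha_i^\vee,S_m),\qquad M_m=-\min_{l\le m}Z_l,\qquad L_m=Z_m+2J_m .
\]
Here $L_m$ is the $\slf_2$ highest weight of the first $m$ legs, so that $J_m$
is the distance to the top of the string. Quantum binomials are built from
$[k]=\sinh(k\kappa)/\sinh\kappa$. Let
$g_\nu(x)=\sum_kx^k\tr_{V_\nu}(F^{(k)}E^{(k)})$.

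\begin{lemma}
For $k\ge0$,
\begin{equation}\label{eq:product}
\E\Big[\qb{J_n}{k}\qb{J_n+Z_n+k}{k}\Bigm|S\Big]
=[x^k]\prod_{m=1}^ng_{S_m-S_{m-1}}\big(xe^{\kappa(Z_n-Z_m-Z_{m-1})}\big).
\end{equation}
If $\sB$ commutes with the action of $\Uc_\kappa(\slf_2)$ on $V^{\otimes n}$,
then for $m\le n$,
\begin{equation}\label{eq:reflect}
\tau\big(\sB\,e^{\kappa(Z_n-2Z_m)}\big)=\tau\big(\sB\,e^{\kappa Z_n}\big).
\end{equation}
The same holds with $V^{\otimes m}\otimes V^{\otimes(n-m)}$ replaced by any
product of two modules.
\end{lemma}
\begin{proof}
The product of binomials is the operator $F^{(k)}E^{(k)}$. Iterate
$\Delta E^{(k)}=\sum_{a+b=k}E^{(a)}K^{-b}\otimes E^{(b)}K^a$ and apply it to a
product of weight vectors. The terms are orthogonal, which gives
\eqref{eq:product}. For \eqref{eq:reflect}, note that
\[
2\sinh\kappa\;[E\otimes K,\Delta F]=K^2\otimes K^2-K^{-2}\otimes K^2 ,
\]
and that the left-hand side has zero trace against $\sB$.
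\end{proof}

We have
$4\sinh^2\!\kappa\,[J_n][J_n+Z_n+1]=2\cosh\kappa(L_n+1)-2\cosh\kappa(Z_n+1)$.
So the case $k=1$ of \eqref{eq:product} yields
\begin{equation}\label{eq:first}
\E[e^{\kappa L_n}|S]\le\Gamma\Big(2\cosh\kappa Z_n
+(1-e^{-2\kappa})^2\sum_{m}e^{\kappa(Z_n-2Z_m)}\Big)
\le\Gamma A\,e^{\kappa(Z_n+2M_n)} ,
\end{equation}
where $A=2+(1-e^{-2\kappa})^2\sum_{m\le n}e^{-2\kappa(Z_m+M_n)}$ and
$1\le\Gamma\ll e^{O(\eps)}$. For $V=\C^2$ one can take $\Gamma=1$, since $g$
is $1+x$ on a down step and $1$ on an up step.

\section{Nearly optimal trails}\label{sec:walk}

\subsection{Walks in cones}
In this section the vectors $\beta,\beta',\beta_j$ are non-zero sums of simple
roots, taken from a fixed finite set. For $y\ge1$, let $A_m(\beta,y)$ be the
event that $(\beta,S_l)\ge-y$ for all $l\le m$, and let $u=1+m/y^2$. Then
\begin{equation}\label{eq:half}
\P(A_m(\beta,y))\ll u^{-1/2},\qquad
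\E\big[|S_m|^2;A_m(\beta,y)\big]\ll y^2u^{1/2}.
\end{equation}
The first bound is classical. By optional stopping, the second quantity is
$\ll\sum_{l<m}\P(A_l(\beta,y))$, whence the second bound. The next lemma is a
crude form of known estimates in cones \cite{DW}.

\begin{lemma}\label{lem:cone}
If $\beta,\beta'$ are not parallel, there is $\delta\in(0,1)$ such that for
$z\ge y\ge1$,
\[
\P\big(A_m(\beta,y)\cap A_m(\beta',z)\big)
\ll u^{-1/2}\big(z^2/(y^2u)\big)^\delta .
\]
\end{lemma}
\begin{proof}
In the plane of $\beta,\beta'$, the constraints define a cone of opening
$2\phi_0<\pi$. Take polar coordinates $(\varrho,\phi)$ centered on its axis,
at a large fixed distance behind the apex. Choose
$1<p<p'<\min(2,\pi/2\phi_0)$ and let $f=\varrho^p\cos(p'\phi)$. Within one step
of the cone, $f\asymp\varrho^p$ and $-\Delta f\asymp\varrho^{p-2}$. By
Taylor's formula, a step from the cone decreases the mean of $f$ by at least
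$c\varrho^{p-2}$. So if the walk starts at radius $\varrho_0$ and exits at
time $\vartheta$, then
\[
\E[\varrho_l^p;\vartheta>l]\ll\varrho_0^p,\qquad
\sum_l\E[\varrho_l^{p-2};\vartheta>l]\ll\varrho_0^p .
\]
Writing $1=(\varrho^{p-2})^{p/2}(\varrho^p)^{1-p/2}$, H\"older's inequality
gives $m\P(\vartheta>m)\ll\varrho_0^pm^{1-p/2}$.

If $m\le2z^2$, the lemma follows from \eqref{eq:half}. Otherwise apply the
last bound after the time $l=\lfloor z^2\rfloor$, with
$\varrho_0\ll z+|S_l|$. By \eqref{eq:half},
$\E[(z+|S_l|)^p;A_l(\beta,y)]\ll yz^{p-1}$. This gives the result with
$\delta=(p-1)/2$.
\end{proof}

\subsection{Counting near-minimizers}
Fix $\beta_1,\dots,\beta_k$. For integers $0\le s_1\le\dots\le s_k\le n$, let
$G(s)=\sum_j(\beta_j,S_{s_j})$. Put $s_0=0$ and $s_{k+1}=n$, and call
$[s_h,s_{h+1}]$ the gap $h$. The gaps $0$ and $k$ are \emph{outer}. Any other
gap is \emph{parallel} or \emph{oblique}, according to whether $\beta_h$ and
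$\beta_{h+1}$ are parallel or not. Given $y\ge1$, set
$u_h=1+(s_{h+1}-s_h)/y^2$ and $u_*=\max_hu_h\asymp1+n/y^2$.

\begin{lemma}\label{lem:count}
There is $\delta\in(0,\frac12]$ such that
\[
\P(G(s)\le\min G+y)\ll\varphi(s):=(u_0u_k)^{-1/2}
\prod_{h\ \mathrm{parallel}}u_h^{-1-\delta}
\prod_{h\ \mathrm{oblique}}u_h^{-1}(u_h/u_*)^\delta .
\]
One gains a further factor $u_h^{-\delta}$ if one also requires
$|\sum_j(\theta_j,S_{s_j})|\ll y$, for fixed vectors $\theta_j$ with
$\sum_{j>h}\theta_j\neq0$. Moreover, for integers $1\le\ell\le y^2$,
\begin{equation}\label{eq:sum}
\sum_{s\in(\ell\N)^k}\varphi(s)\ll(y^2/\ell)^k .
\end{equation}
This sum gains a factor $\eta^\delta$ when restricted to those $s$ which have
an outer or oblique gap with $u_h\le\eta u_*$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event $\{G(s)\le\min G+y\}$, and cut each gap into
three nearly equal pieces.

{\bf Step 1: Moving one time.} On $\mathcal E$, we have
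$(\beta_j,S_l-S_{s_j})\ge-y$ for $s_{j-1}\le l\le s_{j+1}$. Restricting these
constraints to the pieces adjacent to $s_j$ gives $2k$ independent events. By
\eqref{eq:half},
\[
\P(\mathcal E)\ll b(s):=\prod_{j=1}^k(u_{j-1}u_j)^{-1/2}.
\]

{\bf Step 2: Middle pieces.} Condition on everything but the middle piece of
the gap $h$. The constraint on $\sum_j(\theta_j,S_{s_j})$ confines a non-zero
linear form of the increment on that piece to an interval of length $O(y)$.
By the Berry--Esseen theorem, this improves $b(s)$ by a factor $u_h^{-1/2}$.
For a parallel gap, $\mathcal E$ itself imposes such a constraint: moving $s_h$
to $s_{h+1}$, and conversely, gives $|(\beta_h,S_{s_{h+1}}-S_{s_h})|\ll y$.

{\bf Step 3: Oblique gaps.} Let $h$ be oblique, with $u_h<u_*$. By time
reversal, assume that a longest gap lies to its right. Put
$\bar u_j=u_h+\dots+u_j$. Some $j>h$ satisfies
$\bar u_{j-1}/\bar u_j\le(u_h/u_*)^{1/k}$. As $h$ is oblique, some
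$\beta'=\beta_a+\dots+\beta_j$ with $h\le a<j$ is not parallel to $\beta_j$.
Moving $s_a,\dots,s_j$ to a time $l$ in the gap $j$ gives
\[
(\beta',S_l-S_{s_j})\ge-z,\qquad
z=y+\sum_{a\le m<j}|(\beta_m,S_{s_j}-S_{s_m})| .
\]
The variable $z$ depends only on the gaps $h,\dots,j-1$. Apply Lemma
\ref{lem:cone} to the first piece of the gap $j$. By \eqref{eq:half}, the
integral of $z^2$ over the other $2k-1$ events of Step 1 is
$\ll y^2\bar u_{j-1}\,b(s)u_j^{1/2}$. H\"older's inequality and Step 1 yield
\[
\P(\mathcal E)\ll b(s)\min(1,\bar u_{j-1}/u_j)^\delta
\ll b(s)(u_h/u_*)^{\delta/k}.
\]

{\bf Step 4: Conclusion.} The geometric mean of all these bounds gives the
first two claims, with a smaller $\delta$. To sum, fix which gap is the
longest, and sum freely over the lengths of the $k$ others. Each of them
contributes $O(y^2/\ell)$, multiplied by $u_*^{1/2}$ if it is outer. These
extra factors are cancelled by that of the longest gap. The restriction
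$u_h\le\eta u_*$ on an outer or oblique gap multiplies its contribution by
$O(\eta^\delta)$.
\end{proof}

The next lemma says that a rare local event remains rare near a minimizer.

\begin{lemma}\label{lem:select}
Let $\ell\ge1$, and let $\Psi_j\in[0,1]$ be a function of the steps in
$D_j=[(j-1)\ell,(j+2)\ell]\cap[0,n]$. Let $\mathcal J$ be the set of $j$ such
that $[j\ell,(j+1)\ell)$ contains a coordinate of a minimizer of $G$. Then
\[
\E\sum_{j\in\mathcal J}\Psi_j\ll\max_j(\E\Psi_j)^{1/2}.
\]
\end{lemma}
\begin{proof}
For $s\in(\ell\N)^k$, let $D$ be the union of the intervals $D_{s_a/\ell}$, and
let $\Omega$ be $\sqrt\ell$ plus the sum of the oscillations of $S$ on them. If
$s$ is obtained by rounding down a minimizer, then $G(s)-\min G\ll\Omega$.
Resample the steps in $D$. With probability at least $\frac12$, the new
oscillations are $O(\sqrt\ell)$, and then the path moves by $O(\Omega)$. So,
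given the steps in $D$ and on $\{\Omega\le z\}$, the probability that $s$ is
such a rounding is at most $2\P(G(s)\le\min G+Cz)$. Split according to
$\Omega\asymp2^a\sqrt\ell$. By Cauchy--Schwarz, the Gaussian tail of $\Omega$
and \eqref{eq:sum}, the expectation is
$\ll\max_j(\E\Psi_j)^{1/2}\sum_{a\ge0}e^{-c4^a}4^{ak}$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have
\[
\E\,e^{2\eps(\omega,\Lambda_n-P_n)}\ll e^{O(\eps)},\qquad
\big\|e^{\eps(\omega,\Lambda_n)}e^{-\eps(\omega,P_n)}\big\|_\infty
\le(2ne^\eps)^{O(1)} .
\]
Moreover $\E A\ll1$ in \eqref{eq:first}.
\end{proposition}
\begin{proof}
Lemma \ref{lem:count} with $\ell=1$ gives
$\E\sum_se^{-2\eps(G(s)-\min G)}\ll(1+1/\eps)^{2k}$. For $k=1$, this bounds
$\E A$. For $w\in W_{\mu_0}$ and $v\in H_S$, the vectors $T_\bmu(w\otimes v)$
belong to different paths $S'$, hence are orthogonal. Thus \eqref{eq:cas} and
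\eqref{eq:term} give
\[
\E\,e^{2\eps(\omega,\Lambda_n-P_n)}\ll e^{O(\eps)}
\sum_{k,\beta_1,\dots,\beta_k}\eps^{2k}\,
\E\sum_se^{-2\eps(G(s)-\min G)}\ll e^{O(\eps)},
\]
the outer sum being finite. For fixed $\bmu$, the map $S\mapsto S'$ is
injective. So \eqref{eq:term} also gives
$\|T_\bmu e^{-\eps(\omega,P_n)}\|_\infty\ll e^{O(\eps)}$. Sum over $\bmu$ and
use \eqref{eq:cas}.
\end{proof}

\subsection{The lower bound in rank one}

\begin{proposition}\label{prop:one}
For $y\ge y_0$, we have $\P(M_n-J_n\ge y)\ll\Gamma e^{-c\eps y}$.
\end{proposition}
\begin{proof}
Write $P=Z_n+2M_n$. By dyadic summation, it is enough to bound
$\P(y\le P-L_n\le2y)$. For $m\le n$, let $L'_m$ be the sum of the $\slf_2$
highest weights of the blocks $[0,m]$ and $[m,n]$. It commutes with the action
of $\Uc_\kappa(\slf_2)$, and in particular with $L_n$.

Let $m$ be the first minimizer of $Z$, rounded down to a multiple of
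$\ell_0$. The event $Z_m+M_n>y/4$ is empty if $\ell_0=1$. Otherwise it has
probability $\ll e^{-c\eps y}$, by Lemma \ref{lem:select}. Consider a path
outside this event. Applying the first inequality of \eqref{eq:first} to both
blocks gives
\[
\E[e^{\kappa L'_m/2}|S]\le\Gamma A\,e^{\kappa(P/2+Z_m+M_n)},
\quad\text{so}\quad
\P(L'_m>P+y\,|\,S)\le\Gamma Ae^{-\kappa y/4}.
\]
If $L'_m\le P+y$ and $y\le P-L_n\le2y$, then $L'_m-L_n\le3y$ and
$Z_n-2Z_m-L_n\ge y/2$. We now sum over all possible $m$. By
\eqref{eq:reflect}, the remaining probability is at most
\begin{multline*}
e^{-\kappa y/2}\sum_{m\in\ell_0\N}
\tau\big(e^{\kappa(Z_n-2Z_m)}e^{-\kappa L_n}\1_{L'_m-L_n\le3y}\big)\\
=e^{-\kappa y/2}\sum_{m\in\ell_0\N}
\tau\big(e^{-2\kappa J_n}\1_{L'_m-L_n\le3y}\big).
\end{multline*}
Bound the first and last terms by $1$. For the others, the trace of
$e^{-2\kappa J_n}$ on an irreducible module is $\ll y_0$. A product of two
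irreducible modules has $O(y)$ components with $L'_m-L_n\le3y$. Finally,
$V^{\otimes m}$ has $(\dim V)^m\,\P(Z_m\in\{0,1\})\ll(\dim V)^m/\sqrt m$
components. So the term of index $m$ is $\ll y_0y/\sqrt{m(n-m)}$, and the sum
is $\ll1+y/y_0\ll\kappa y$.
\end{proof}

\section{Static estimates and crystallization}\label{sec:static}

\subsection{Quantum Pitman transforms}
Moving a vector to the top of its $i$-string does not change $\Lambda_n$. We
show that it approximately replaces $S$ by $\Pc_iS$, and we iterate.

Two estimates are proved at once. Let $(p,\ell)$ be either $(\infty,1)$ or
$(2,\ell_0)$, and put $\Nc=(2+n/\ell)e^\eps$. For self-adjoint $\sA,\sB$ and a
contraction $U$, write
\[
\sA\prec_U\sB\quad\text{if}\quad
\big\|e^{\theta\eps\sA}\,U\,e^{-\theta\eps\sB}\big\|_p\le\Nc^{O(1)}
\ \text{ for some constant }\theta>0 .
\]
We omit $U$ when $U=1$. By the three lines theorem, interpolating with
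$\theta=0$, the bound persists when $(\theta,p)$ is replaced by
$(s\theta,p/s)$ with $0<s\le1$. We have the following rules.
\begin{itemize}
\item $\sA\prec_U\sB\prec_{U'}\sB'$ implies $\sA\prec_{UU'}\sB'$, by
H\"older's inequality.
\item Boundedly many relations $\prec_U$ can be added, with bounded positive
coefficients, if their left sides commute and their right sides commute. This
is again the three lines theorem.
\item Given $\Nc^{O(1)}$ relations which hold uniformly, one can take the
maximum of commuting left sides, or the sum of the operators $U$.
\end{itemize}

\begin{proposition}\label{prop:crude}
In both cases, $(\omega,P_n)\prec(\omega,\Lambda_n)$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the largest oscillation of $S$ on a cell of the grid $\ell\N$.
It is bounded if $\ell=1$, and $\E e^{2\eps\Omega}\ll N$ otherwise. Thus
$\Omega\prec0$.

{\bf Step 1: $J_m\prec M_m\prec J_m$.} The first relation is Proposition
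\ref{prop:upper} for $\slf_2$. For $l\le m$, \eqref{eq:reflect} gives
\[
\|e^{-\kappa Z_l}e^{-\kappa J_m}\|_2^2
=\tau\big(e^{\kappa(Z_m-2Z_l)}e^{-\kappa L_m}\big)
=\tau(e^{-2\kappa J_m})\le1 .
\]
The same holds on each product of irreducible $\slf_2$-components of
$V^{\otimes l}$ and $V^{\otimes(m-l)}$. These have dimension $O(n^2)$, so the
operator norm is $O(n)$. Hence $-Z_l\prec J_m$ in both cases. The maximum of
$-Z_l$ over $l\in\ell\N\cap[0,m]$ is at least $M_m-O(\Omega)$, which proves the
second relation.

{\bf Step 2: One transform.} Let $b=\lceil\sqrt\ell\rceil$. Let $U_j$ be the
partial isometry which moves the range of $\1_{jb\le J_n<(j+1)b}$ up by $jb$
along the $i$-strings. It lies in the image of $\Uc_\kappa(\slf_2)$. So it
commutes with $\Lambda_n$, with $L_m$, and with the component of $S_m$
orthogonal to $\alpha_i$. We claim that
\[
\pm(Z_m+2M_m)\prec\pm L_m\prec_{U_j^\dagger}\pm Z_m .
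\]
The first relation is Step 1, since $Z_m$ commutes with $M_m$ and $J_m$. The
second asks for a bound on $U_j^\dagger e^{\pm2\theta\eps J_m}$. This is
trivial for the minus sign. For the plus sign, take the adjoint and use
$J_m\prec M_m\le M_n\prec J_n\prec_{U_j}0$. It follows that
\[
\Phi(\Pc_iS)\prec_{U_j^\dagger}\Phi(S)
\]
whenever $\Phi$ is the score of a trail with integer times.

{\bf Step 3: Induction.} Put $P^w=(\omega,\Pc_wS(n))$. For $w=e$, this
operator commutes with $(\omega,\Lambda_n)$ and is bounded by it. Assume that
$P^w\prec(\omega,\Lambda_n)$ and that $w'=ws_{\alpha_i}$ is longer than $w$, so
that $\Pc_{w'}=\Pc_w\Pc_i$. Let $\Phi$ be one of the scores in the formula for
$\Pc_w$, with times in $\ell\N$. Then
\[
\Phi(\Pc_iS)\prec_{U_j^\dagger}\Phi(S)\le P^w\prec(\omega,\Lambda_n)
\prec_{U_j}(\omega,\Lambda_n).
\]
The maximum of $\Phi(\Pc_iS)$ over these $\Nc^{O(1)}$ scores is at least
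$P^{w'}-O(\Omega)$. Hence $P^{w'}\prec_{U_j^\dagger U_j}(\omega,\Lambda_n)$.

We sum this over $j\le C(2+n/\ell)$, with $C$ large, and call $\Pi$ the
complementary projection. It is zero if $\ell=1$. Otherwise $\eps<1$, and
\eqref{eq:first} gives $\tau(e^{2\kappa J_n})\le e^{O(N)}$. Then
$\tau(\Pi)\le e^{O(N)-2CN}$, whereas $\|e^{\eps P^{w'}}\|_4\le e^{O(N)}$ and
$(\omega,\Lambda_n)\ge0$. So $P^{w'}\prec_\Pi(\omega,\Lambda_n)$ as well, and
$P^{w'}\prec(\omega,\Lambda_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
For $p=\infty$, the relation $\sA\prec\sB$ means
$e^{2\theta\eps\sA}\le\Nc^{O(1)}e^{2\theta\eps\sB}$. Since the logarithm is
operator monotone, $\sA\le\sB+O(\eps^{-1}\log\Nc)$. Apply this to Propositions
\ref{prop:upper} and \ref{prop:crude}.
\end{proof}

\begin{rmk}\label{rmk:log}
Take $V=\C^2$, fix $\eps$, and consider the path $Z=(0,1,0,1,\dots,0)$, for
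which $P_n=0$. The right-hand side of \eqref{eq:product} is
$\binom{n/2}ke^{-k\eps}$. Hence $\E[e^{2\eps J_n}|S]\asymp_\eps n$ and
$\E[e^{4\eps J_n}|S]\ll_\eps n^2$. By the Paley--Zygmund inequality,
$\|\Lambda_n-P_n\|_\infty\ge\E[J_n|S]\gg_\eps\log n$.
\end{rmk}

For $p=2$, Proposition \ref{prop:crude} and Markov's inequality give
\begin{equation}\label{eq:crude}
\P\big((\omega,P_n-\Lambda_n)\ge xy_0\big)\ll N^Ce^{-cx}.
\end{equation}

\subsection{Localization on a dominant trail}
Let $\pi$ be a continuous path on $[0,n]$ with $\pi(0)=0$, and let
$y'\ge y\ge1$. Cut $[0,n]$ into $m$ blocks with integer endpoints. Some
disjoint blocks $B_s=[t_s,t'_s]$ are declared \emph{special}, and carry a color
$i_s$ and an integer $c_s\ge0$. The others are \emph{ordinary}. For a large
constant $C_0$, assume the following.
\begin{itemize}
\item[(H0)] The oscillation of $\pi$ is at most $y$ on ordinary blocks, and at
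most $y'$ on special blocks.
\item[(H1)] Every $C_0y$-optimal trail for $\pi$ has exactly $c_s$ jumps in the
interior of each $B_s$, all of color $i_s$, and no other jump.
\item[(H2)] No $C_0y'$-optimal trail has a jump in $B_s$ of a color other
than $i_s$.
\end{itemize}
Let $\Lambda_B$ be the highest weight of a block $B$, and let $J_s$ be the
operator $J$ of the block $B_s$ for the color $i_s$. Put
$M_s(\pi)=\max_{t\in B_s}(\alpha_{i_s}^\vee,\pi(t_s)-\pi(t))$. The $\Lambda_B$,
the $J_s$ and the values $S_t$ at endpoints of blocks all commute. Let $\Pi$ be
their spectral projection defined by
\[
|S_t-\pi(t)|\le y,\quad|J_s-M_s(\pi)|\le y,\quad
|\Lambda_B|\le y\ \ (B\text{ ordinary}),\quad|\Lambda_{B_s}|\le y'.
\]
Finally, let $a$ be given by \eqref{eq:a} for the sequence $(i_s,c_s)$, and set
\begin{equation}\label{eq:Y}
Y=(\omega,S_n)+\sum_sc_s\big(d_{i_s}J_s-(\alpha_{i_s},S_{t_s})\big).
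\end{equation}
By (H1), replacing $(S,J_s)$ by $(\pi,M_s(\pi))$ in \eqref{eq:Y} gives
$P:=(\omega,\Pc_{w_0}\pi(n))$.

\begin{proposition}\label{prop:local}
We have
$\big\|(\Cas\,a^{-2}e^{-2\eps Y}-1)\Pi\big\|_\infty\ll m^{O(1)}e^{-\eps y}$.
\end{proposition}
\begin{proof}
{\bf Step 1: The main term.} Let $v$ be a unit vector of weight $\nu$, at
distance $J$ from the top of its $i$-string, and let $Z=(\alpha_i^\vee,\nu)$.
Then $\|F_i^kv\|^2=\prod_{l=1}^k[J+l][J+Z-l+1]$. For $w\in W_\mu$ and
$\mu'=\mu+k\alpha_i$, (R2) becomes
\begin{equation}\label{eq:block}
\|\Rc^{\mu'\mu}(w\otimes v)\|=\sqrt\Theta\,\|E_i^{(k)}w\|
\exp\Big(\eps(\mu',\nu)+\eps kd_iJ-\tfrac\eps4(|\mu'|^2-|\mu|^2)\Big),
\end{equation}
where
$\Theta=\prod_{l=1}^k(1-e^{-2\kappa(J+l)})(1-e^{-2\kappa(J+Z-l+1)})\in[0,1]$.

Let $\bmu^*$ go from $w_0\omega$ to $\omega$, with increment $c_s\alpha_{i_s}$
across $B_s$. Since $|\omega|=|w_0\omega|$, the last terms of \eqref{eq:block}
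telescope to zero. So the contribution of $T_{\bmu^*}^\dagger T_{\bmu^*}$ to
$\Cas$ is $a^2e^{2\eps Y}\prod_s\Theta_s$. If $c_s>0$, moving the jumps in $B_s$
of an optimal trail to either endpoint costs more than $C_0y$, by (H1). Hence,
on the range of $\Pi$, both $J$ and $J+Z$ exceed $y+c_s$ on this block. Thus
$\Theta_s=1+O(e^{-\eps y})$.

{\bf Step 2: The other terms.} Call $\bmu$ \emph{regular} if its increment
across each $B_s$ is a multiple of $\alpha_{i_s}$. Every $T_\bmu$ commutes with
the $\Lambda_B$ and shifts the $S_t$ by fixed bounded amounts. If $\bmu$ is
regular, it also shifts the $J_s$ by fixed bounded amounts. So it suffices to
estimate $T_\bmu$ and $T_\bmu^\dagger$ on joint eigenspaces, with eigenvalues
within $O(1)$ of those allowed by $\Pi$.

Associate a trail to $\bmu$ as follows. Choose a word which visits $\bmu$. Place
the letters which belong to an ordinary block at its left end, and those which
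belong to $B_s$ at a minimizer of $(\alpha_{i_s},\pi)$ on $B_s$. Place the
remaining letters at $0$ and $n$. Let $\Phi_\bmu\le P$ be the score.

Blocks without an increment contribute the exact factor $e^{\eps(\mu,\nu)}$ to
$T_\bmu$. The other blocks are bounded in number. By (R3), each contributes at
most $e^{O(\eps y)}$ if it is ordinary, and $e^{O(\eps y')}$ if it is special.
Summing by parts and using (H0), we get the bound $e^{\eps(\Phi_\bmu+O(y'))}$.
It uses no information on the $J_s$. For regular $\bmu$, using \eqref{eq:block}
on the special blocks improves it to $O(e^{\eps(\Phi_\bmu+O(y))})$. None of these
implicit constants depends on $C_0$.

If $\bmu$ is not regular, then $\Phi_\bmu<P-C_0y'$ by (H2). If
$\bmu\ne\bmu^*$, then $\Phi_\bmu<P-C_0y$ by (H1). For a pair
$(\bmu,\bmu')\ne(\bmu^*,\bmu^*)$, use the improved bound twice if both are
regular, and the first bound twice otherwise. This gives
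\[
\|T_{\bmu'}^\dagger T_\bmu\Pi\|_\infty\ll e^{\eps(2P-C_0y/2)}.
\]
Since $Y\ge P-O(y)$ on the range of $\Pi$ and $a\gg e^{-O(\eps)}$, summing over
the pairs concludes.
\end{proof}

\section{Dynamical estimates: Proof of Main Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Proof of (i)}
We shall prove that
\begin{equation}\label{eq:fine}
\P\big((\omega,P_n-\Lambda_n)\ge xy_0\big)\ll N^{-c}+e^{-cx}.
\end{equation}
This is sufficient. Use \eqref{eq:crude} if $\log N$ is less than a small
multiple of $x$, and \eqref{eq:fine} otherwise. Together with Proposition
\ref{prop:upper}, we get $\E e^{c|\Lambda_n-P_n|/y_0}\ll1$, which gives the
bound in $L^p(\P)$. By the Golden--Thompson inequality,
\[
\tau\big(e^{\pm c(\omega,\Lambda_n-P_n)/y_0}\big)
\le\E\,e^{\pm c(\omega,\Lambda_n-P_n)/y_0},
\]
which gives the bound in $L^p(\tau)$. For $V=\C^2$, we have $\Gamma=1$ and
$J_n-M_n\in\Z$. Then \eqref{eq:first} and Proposition \ref{prop:one} give
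$\E e^{c\eps|J_n-M_n|}\ll1$ for every $\eps$, so $y_0$ can be replaced by
$1/\eps$.

To prove \eqref{eq:fine}, we may assume that $N$ is large. For a small constant
$b>0$, set
\[
y=y_0\log^2N,\qquad y'=y_0N^b,\qquad\ell=\ell_0\lfloor N^b\rfloor .
\]
Special blocks will be chosen among the $D_j=[(j-1)\ell,(j+2)\ell]$. Ordinary
blocks will be the remaining cells of the grid $\ell_0\N$.

{\bf Step 1: A single trail dominates.} With probability $1-O(1/N)$, the
oscillation of $S$ is at most $y$ on all cells and at most $y'$ on all $D_j$.
Rounding the times of a trail to $\ell_0\N$ then costs $O(y)$.

Take two $z$-optimal trails, round them, and merge their jumps in
chronological order. Any ordered choice of times for the merged word splits
into two trails. So the merged times are within $O(z+y)$ of minimizing the
function $G$ of the merged word, and Lemma \ref{lem:count} applies. We deduce
that, with probability $1-O(N^{-c})$, the following holds.
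\begin{itemize}
\item[(a)] Among the jumps of two $C_0y'$-optimal trails, jumps of different
colors are more than $\ell_0\sqrt N$ apart, and none is within $\ell_0\sqrt N$
of $0$ or $n$.
\item[(b)] The weights of two $C_0y$-optimal trails cannot differ throughout an
interval of length $\ell_0N^{b/2}$. Two consecutive jumps of an optimal trail
which have the same color are at most $\ell_0N^{b/2}$ apart.
\end{itemize}
Indeed, a failure of (a) produces an outer or oblique gap with
$u_h\ll N^{-1/2}u_*$. By \eqref{eq:sum}, this has probability
$\ll N^{O(b)-\delta/2}$, and we fix $b$ so that the exponent is negative. A
failure of (b) produces a gap of length $\gg\ell_0N^{b/2}$ on which the further
gain of Lemma \ref{lem:count} is available. In the first case this is because
the two scores differ by $O(y)$, and in the second because the gap is parallel.
The probability is $\ll(\log N)^{O(1)}N^{-b\delta/2}$.

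On this event, fix an optimal trail with integer times. Its jumps form
clusters of a single color and of diameter $O(\ell_0N^{b/2})$, which are more
than $\ell_0\sqrt N$ apart. For each cluster, let $B_s$ be the interval $D_j$
whose middle third contains the first jump. Then (H2) for $\pi=S$ follows
from (a). By (b) and the monotonicity of weights in time, a $C_0y$-optimal trail
has the same weight as our trail outside an $O(\ell_0N^{b/2})$-neighborhood of
the clusters. This gives (H1).

{\bf Step 2: Reduction to rank one.} Fix such a path $S$, let
$P=(\omega,P_n)$, and apply Proposition \ref{prop:local} with $\pi=S$. Put
\[
\Pi_1=\1_{(\omega,\Lambda_n)\le P-xy_0},\qquad
\Pi_2=\1_{Y\ge P-xy_0/2}\,\Pi .
\]
By \eqref{eq:cas}, for $x$ larger than a constant,
\[
\|\Pi_1\Pi_2\|_\infty\le\|\Pi_1\Cas\|_\infty
\|a^{-2}e^{-2\eps Y}\Pi_2\|_\infty+N^{O(1)}e^{-\eps y}\ll e^{-x}+1/N .
\]
For a unit vector $v\in H_S$, we have
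$\|\Pi_1v\|\le\|\Pi_1\Pi_2\|_\infty+\|(1-\Pi_2)v\|$. Where the weights at the
endpoints of blocks are those of $S$, we have
$Y=P+\sum_sc_sd_{i_s}(J_s-M_s)$. Averaging over a basis of $H_S$ gives
\begin{multline*}
\P\big((\omega,P_n-\Lambda_n)\ge xy_0\bigm|S\big)\\
\ll e^{-x}+N^{-1}+\E[1-\Pi\,|\,S]+\sum_s\P(M_s-J_s\ge cxy_0\,|\,S).
\end{multline*}
The third term has mean $O(1/N)$. This follows from a union bound over all
cells, all $D_j$ and all colors, using Propositions \ref{prop:upper} and
\ref{prop:one}. Each term of the last sum depends only on the steps in the
selected $D_j$. By Lemma \ref{lem:select} and Proposition \ref{prop:one}, that
sum has mean $O(e^{-cx})$. This proves \eqref{eq:fine}, and hence (i). \qed

\subsection{The limit law in rank one}
From now on $\eps\to\eps_0<\infty$ and $\eps^2n\to\infty$. The limit is
determined by the walk seen from its minimum, as in Golosov's localization
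theorem for walks in a random environment \cite{G84}.

\begin{proposition}\label{prop:limit}
Fix a color $i$ and let $\xi_n=\kappa(J_n-M_n)$. Under $\P$, the pair
$(S^{(n)},\xi_n)$ converges in law to a pair $(X,\xi)$ of independent
variables. If $\eps_0=0$, then $\xi$ has the law of $\log|\zeta|$.
\end{proposition}
\begin{proof}
{\bf Step 1: The walk near its minimum.} Let $\sigma$ be the first minimizer
of $Z$. Given $\sigma$, the walks read forward and backward from $\sigma$ are
independent. They are conditioned on $Z-Z_\sigma$ staying non-negative,
respectively positive, for times of order $n$.

We recall some facts from \cite{CaCh}, which hold for both conditionings. Let
$\P^\uparrow$ be the Doob transform of the killed walk by the renewal function
$h$, which is non-decreasing and asymptotically linear. The probability $p_m$ of
surviving $m$ steps is equivalent to $c/\sqrt m$. The conditioned law has
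density $h(0)/(p_mh(Z_m))$ with respect to $\P^\uparrow$. These densities are
uniformly integrable, because the conditioned walk converges to a meander, whose
endpoint is positive. Under $\P^\uparrow$, the walk $Z_{m\,\cdot}/\sqrt m$
converges to a Bessel process issued from $0$, from any starting point which is
$o(\sqrt m)$.

Let $m=o(n)$ and apply the Markov property at time $m$. It follows that the $m$
steps on each side of $\sigma$ are asymptotically independent of
$Z_{n\,\cdot}/\sqrt n$. Their law is within $o(1)$, in total variation, of the
law of two independent $\P^\uparrow$-walks.

Only a window $|m-\sigma|\le q/\kappa^2$ matters, in the sense that
\begin{equation}\label{eq:window}
\kappa^2\sum_{|m-\sigma|>q/\kappa^2}e^{-2\kappa(Z_m+M_n)}\longrightarrow0
\end{equation}
in probability, as $n\to\infty$ and then $q\to\infty$. Indeed, by Lemma
\ref{lem:count}, the terms with $Z_m+M_n>b/\kappa$ have total mean $O(e^{-b})$.
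Moreover, $1/h(Z_m)$ is a $\P^\uparrow$-supermartingale with mean
$O(m^{-1/2})$. So for $b\ge1$, a return below $b/\kappa$ after time
$q/\kappa^2$ has $\P^\uparrow$-probability $O(b/\sqrt q)$.

{\bf Step 2: The coefficients.} Set
\[
b_k=[x^k]\prod_mg_{S_m-S_{m-1}}\big(xe^{-\kappa(Z_m+Z_{m-1}+2M_n)}\big).
\]
If $\eps_0>0$, then by Step 1 the $b_k$ converge jointly in law to the
coefficients of the same product along the two-sided conditioned walk. By
\eqref{eq:window}, that infinite product is an entire function.

If $\eps_0=0$, then $(2\kappa)^{2k}b_k-A_n^k/k!\to0$ in probability, where
\[
A_n=4\kappa^2\sum_mg'_{S_m-S_{m-1}}(0)\,e^{-2\kappa(Z_m+M_n)} .
\]
Under $\P^\uparrow$ we have $Z_m\to\infty$, so the conditional law of the next
step tends to the law of the free step. By the law of large numbers for
martingales, $g'(0)$ may be replaced by its mean $\tr_V(FE)$. At $\eps=0$, this
mean is $\frac12\E Z_1^2$, by invariance of the trace form on $\slf_2$. Hence
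$A_n\to A_\infty=2\int_\R e^{-2R_s}ds$. In both cases the limit is independent
of that of $Z_{n\,\cdot}/\sqrt n$.

{\bf Step 3: Conditional moments.} Put $Q=e^{-2\kappa}$ and
$(Q;Q)_k=\prod_{l=1}^k(1-Q^l)$. Equation \eqref{eq:product} reads
\[
\E[e^{2k\xi_n}\Theta_k|S]=e^{\kappa k^2}(Q;Q)_k^2\,b_k,\qquad
\Theta_k=\prod_{l=1}^k(1-Q^{J_n-l+1})(1-Q^{J_n+Z_n+l}).
\]
We have $0\le1-\Theta_k\ll_{k,\eps_0}e^{-2\xi_n}(Q^{M_n}+Q^{M_n+Z_n})$, and the
last factor tends to $0$ in probability. By induction on $k$, the conditional
moments $\E[e^{2k\xi_n}|S]$ converge jointly in law to
\begin{equation}\label{eq:moments}
m_k=\lim\,e^{\kappa k^2}(Q;Q)_k^2\,b_k .
\end{equation}
If $\eps_0=0$, then $m_k=k!A_\infty^k$. These moments determine the exponential
law with mean $A_\infty$, which is the law of $|\zeta|^2$ given $R$.

If $\eps_0>0$, let $\kappa$ and $Q$ denote their limits. We show that at most
one law $\nu$ on $\{0\}\cup Q^{\Z}$ has the moments $m_k$. By Euler's identity,
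the Taylor coefficients of $f_j(x)=\prod_{l>j}(1-xQ^l)$ are
$O(C_j^ke^{-\kappa k^2})$. The limiting coefficients satisfy $b_k^{1/k}\to0$.
So the moments of $f_j\nu$ can be computed term by term from the $m_k$. But
$f_j\nu$ is a positive measure with compact support, hence is determined by its
moments. This determines $\nu$ on $[0,Q^{-j}]$, for every $j$.

In both cases, the conditional law of $e^{2\xi_n}$ given $S$ converges in law.
The limit has no atom at $0$, by Proposition \ref{prop:one}. So $\xi_n$
converges, and its limit is independent of $(\alpha_i,X)$.

{\bf Step 4: The other directions.} Let $(X,\xi)$ be a subsequential limit. Cut
$[0,1]$ into $q$ equal blocks and apply the previous steps to each of them. The
limit attached to a block is independent of $(\alpha_i,X)$ and of the
increments of $X$ outside the block, jointly. For the block which contains
$\sigma$, the conditional moments are asymptotically those of $\xi_n$, by
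\eqref{eq:window}. So $\xi$ is independent of the path obtained from $X$ by
erasing, on that block, the increments orthogonal to $\alpha_i$. This path tends
to $X$ as $q\to\infty$.
\end{proof}

The characteristic function of $\zeta$ comes from a classical computation. For
$u>0$, the function
$\psi(x)=K_0(ue^{-x})-K_0(u)I_0(ue^{-x})/I_0(u)$ solves
$\psi''=u^2e^{-2x}\psi$, with $\psi(0)=0$ and $\psi(x)\sim x$ at infinity. The
Feynman--Kac formula applied to $\psi(x)/x$ gives
\[
\E\exp\Big(-\frac{u^2}2\int_0^\infty e^{-2R_s}ds\Big)=\psi'(0)=\frac1{I_0(u)} .
\]
Each side of $R$ contributes one such factor.

\subsection{Proof of (iii)}

\begin{lemma}\label{lem:generic}
Almost surely, $X$ is generic.
\end{lemma}
\begin{proof}
For a smooth path $f$ with $f(0)=0$, the function
$x\mapsto(\omega,\Pc_{w_0}(X+xf)(1))$ is convex by \eqref{eq:trail}. By
Fubini's theorem and the Cameron--Martin theorem, it is almost surely
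differentiable at $0$. All optimal trails then give the same score to $f$.
Letting $f$ range over a countable dense set, we see that they all define the
same measure $\sum_j\alpha_{i_j}\delta_{s_j}$ on $(0,1]$.

Consider the jumps of an optimal trail at a time $s$, and let $\beta$ be their
sum. Moving them together shows that $s$ is a local minimizer of $(\beta,X)$. In
particular $s\notin\{0,1\}$. Moving only the last ones shows that $s$ is a
minimizer from the right of $(\beta',X)$, for every final partial sum $\beta'$.
We claim that, almost surely, no time has both properties if $\beta'$ is not
parallel to $\beta$. The claim implies that all jumps at $s$ have the same
color, even for different $\omega$.

It suffices to treat the minimizer $s$ of $(\beta,X)$ on a fixed rational
interval. After $s$, this process is a meander \cite{D83}. So there is a
sequence $h_l\downarrow0$, depending only on $(\beta,X)$, along which
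$h_l^{-1/2}(\beta,X_{s+h_l}-X_s)$ is bounded. The component of $X$ orthogonal
to $\beta$ is independent of $(\beta,X)$. By Blumenthal's zero-one law,
$\liminf_lh_l^{-1/2}(\beta',X_{s+h_l}-X_s)=-\infty$. This proves the claim.
\end{proof}

{\bf Step 1: Choice of blocks.} Fix a generic path $\pi$ on $[0,1]$. The set of
trails is compact. So there is $\eta'>0$ such that no $C_0\eta'$-optimal trail,
for any $\omega$, has a jump of a color other than $i_s$ near a point
$s\in\Sigma$. Choose disjoint short intervals $B_s$ around these points, on
which $\pi$ oscillates by less than a small multiple of $\eta'$. By compactness
again, there is $0<\eta\le\eta'$ such that all $C_0\eta$-optimal trails have
their jumps well inside the $B_s$, in the right numbers. Cut the rest of $[0,1]$
into blocks on which $\pi$ oscillates by less than a small multiple of $\eta$.

For large $n$, after rescaling and rounding the endpoints, (H0)--(H2) hold for
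the path $\sqrt n\,\pi(\cdot/n)$ and for every $\omega$, with $y=\eta\sqrt n$
and $y'=\eta'\sqrt n$. Let $\mathcal O$ be a ball around $\pi$ for the uniform
norm, whose radius is a small multiple of $\eta$. It does not depend on $\eps$.
If $S^{(n)}\in\mathcal O$, the optimal trails of $S$ satisfy the conclusion of
(H1). Then $(\omega,P_n)$ is given by \eqref{eq:Y} with $M_s$ in place of $J_s$.
Likewise, almost every $X\in\mathcal O$ has the same sequence $(i_s,c_s)$ as
$\pi$. Since $y_0=o(\sqrt n)$, part (i) on each block, for $\gf$ and for
$\slf_2$, gives
\[
\|(1-\Pi)\1_{\mathcal O}(S^{(n)})\|_2\longrightarrow0 .
\]

{\bf Step 2: Characteristic functions.} The number of blocks is fixed and
$\eps y\to\infty$. Fix real numbers $z_\omega$. Proposition \ref{prop:local},
applied to each vector of a joint eigenbasis of the range of $\Pi$, gives
\[
\Big\|\Big(\prod_\omega\Cas_\omega^{\ii z_\omega/2}
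-\prod_\omega a_\omega^{\ii z_\omega}e^{\ii z_\omega\eps Y_\omega}\Big)
\Pi\Big\|_2\longrightarrow0 .
\]
By (i), $\Lambda_n/\sqrt n$ converges in law to $\Pc_{w_0}X(1)$, which lies in
the open chamber \cite[Section 5]{BBO}. By \eqref{eq:cas}, we may therefore
replace $\Cas_\omega$ by $e^{2\eps(\omega,\Lambda_n)}$. Let $f$ be bounded,
continuous and supported in $\mathcal O$, and put
$\theta_s=\sum_\omega z_\omega c_s(\omega)$. We obtain
\begin{multline}\label{eq:char}
\E\Big[f(S^{(n)})\prod_\omega e^{\ii z_\omega\eps(\omega,\Lambda_n-P_n)}\Big]\\
=\prod_\omega a_\omega(\eps)^{\ii z_\omega}\;
\E\Big[f(S^{(n)})\prod_se^{\ii\theta_sd_{i_s}\eps(J_s-M_s)}\Big]+o(1).
\end{multline}

{\bf Step 3: The coefficients $a_\omega$ equal $1$.} Apply \eqref{eq:char} with
$\eps>0$ fixed, $n\to\infty$ and $\E f(X)\ne0$. Take $z_\omega=2\pi/\eps$ for
one $\omega$, and zero for the others. Both $(\omega,\Lambda_n-P_n)$ and
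$J_s-M_s$ are integers, so $\eps^{-1}\log a_\omega(\eps)\in\Z$. By continuity,
$a_\omega(\eps)=e^{k\eps}$ for a fixed integer $k$. As $a_\omega$ is rational
in $e^\eps$ and even in $\eps$, we get $k=0$.

{\bf Step 4: Conclusion.} The blocks are independent. By Proposition
\ref{prop:limit}, the right-hand side of \eqref{eq:char} tends to
$\E[f(X)\prod_se^{\ii\theta_s\xi_s}]$. Countably many balls $\mathcal O$ cover
the generic paths. By Lemma \ref{lem:generic} and a partition of unity, the
convergence extends to all bounded continuous $f$. This is the convergence in
law in (iii). Convergence of moments follows from (i). \qed

\end{document}
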